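\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Ko}{K^{\circ}}
\newcommand{\Kh}{\widehat{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mincut}{mincut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{One Code for Every Deterministic Network:\\An Explicit Algebraic Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Erez, Yeh and M\'edard showed that the min-cut of a linear deterministic (ADT) network is the largest rank of its system matrix over all linear codes. They also constructed a multicast code that does not need to know the sinks. Their construction takes the network as input, and its running time is exponential in the rate.

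We show that a single explicit code attains the largest rank in every network. The operation of a node depends only on its label and on a bound $m$ on the number of ports, and it is computed deterministically in time polynomial in $m$. The code achieves exactly the min-cut, with zero error, for every topology, every set of sources and sinks, and every pattern of link failures. It comes as a block code of length $O(m^5\log m)$, and as a convolutional code for networks with cycles. A Reed--Solomon type code of length $O(m^2\epsilon^{-1}\log(m/\epsilon))$ achieves a fraction $1-\epsilon$ of the capacity, and we prove that every network-independent linear block code of positive rate has length $\Omega(m^2)$. For acyclic networks, we also remove the need for a bound on the number of nodes. As a consequence of the main result, gammoids have exact multilinear representations that can be computed in deterministic polynomial time.
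\end{abstract}

\begin{IEEEkeywords}
Network Coding, Deterministic Network, Universal Code, Multicast, Link Failures, Code Construction
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

The links of a wireless network change as nodes move, join and leave, so a code designed for one topology may soon be of little use. The linear deterministic model of Avestimehr, Diggavi and Tse \cite{adt}, known as the ADT model, is a natural setting in which to study this difficulty. It keeps broadcast and interference, and replaces the noisy channel by a matrix over a finite field. Its multicast capacity is the smallest rank of a cut between the source and a destination.

Kim, Erez, Yeh and M\'edard \cite{keym} placed this model in the algebraic framework of \cite{km}. Their central result \cite[Theorem V.1]{keym} identifies the min-cut with the maximum, over all linear codes, of the rank of a system matrix. Their theorems on multicast, link failures and cycles rest on this description. The maximizing code, however, depends on the network. It is either drawn at random, in which case it may fail, or computed from the topology. The algorithm of \cite[Section X]{keym} serves all potential sinks of a layered network at rate $R$ in expected time $O\big(\binom{nN_{layer}}{R}N_{layer}n^2\lambda R\big)$. Here $\lambda$ is the number of layers, $N_{layer}$ bounds the number of nodes in a layer, and each node has $n$ input and $n$ output ports.

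In this paper, we give one explicit code that attains the maximum in all networks at once. Let there be $N$ labeled nodes, and hence $m=2nN$ ports. In deterministic time polynomial in $m$, we assign to each label a linear map on blocks of $L=O(m^5\log m)$ symbols. Our main result, Theorem \ref{thm:main}, states that the resulting system matrix $M$ satisfies
\[
\rank M=L\cdot\mincut(H)\qquad\text{for every channel matrix } H .
\]
Thus, the code designer needs no knowledge of the links, the sinks or the failures. Theorem \ref{thm:conv} gives a strictly causal convolutional code with the same property, which can be run in networks with cycles.

Both codes are derived from a simpler one. Each node interpolates one polynomial through everything it receives, and obtains what it transmits by evaluating this polynomial at other points. This code achieves a fraction $1-\epsilon$ of the capacity. For fixed $\epsilon$, its block length is within a factor $O(\log m)$ of the least possible for a network-independent linear code.

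The reason the simple code works is as follows. Suppose that a nonzero message produces no signal at the destination. The nodes that do carry a signal form one side of a cut. Nothing crosses this cut, so the transmitted polynomials obey as many linear relations as the rank of the cut, and they span a small space. On the other hand, each port of each such node supplies a polynomial with a long run of zeros. A Wronskian determinant shows that there is barely room for all of these zeros, and this limits the loss of rank to fewer than $m^2$ symbols. We then move the code into a division ring, where rank can only be lost in steps of at least $m^2$. Therefore, none is lost.

Section \ref{sec:background} reviews earlier work. Sections \ref{sec:model} and \ref{sec:algebraic} set up the model and the system matrix. Section \ref{sec:code} presents the simple code and the lower bound, and Section \ref{sec:exact} proves the main result. We apply it to other connections and to link failures in Section \ref{sec:general}, and to networks of unknown size in Section \ref{sec:unknown}. Section \ref{sec:conclusions} concludes.

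\section{Background}\label{sec:background}

When the network and its sinks are given, multicast codes can be found in deterministic polynomial time. For wireline networks, see \cite{jaggi}\cite{hkm}. For ADT networks, such algorithms are due to Ebrahimi and Fragouli \cite{ef}, Tabatabaei Yazdi and Savari \cite{ys}, and Soma \cite{soma}. Their codes are much shorter than ours. However, these algorithms process a list of rank conditions, one for each sink in each topology to be served. The list is exponentially long if it includes all failure patterns, or all sets of ports. Random linear network coding \cite{rlc} needs no such list, but it succeeds only with high probability.

The closest work on our problem is that of Ho, Jaggi, Vyetrenko and Xia \cite{hjvx}, who introduced universal and robust codes for wireline networks. Their deterministic zero-error codes are efficient at rate $2$, but have exponential implementation complexity at general rates. They also give a distributed method of assigning labels, whereas we take distinct labels as given. A scalar code leads to a symbolic determinant with rank-one coefficient matrices, and the smallest explicit hitting sets we know for this class have quasi-polynomial size \cite{gt}. We are not aware of an earlier deterministic, network-independent linear code of polynomial complexity that attains the min-cut at all rates, even for wireline networks.

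Our analysis builds on two known ideas. The first is the folded Wronskian argument of Guruswami and Kopparty \cite{gk}. Following work of Brakensiek, Chen, Dhar and Zhang \cite{bcdz}, it was used by Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{cggrt} to place bipartite matching and noncommutative rank in NC. Kopparty and Saraf \cite{ks} simplified the matching criterion. These proofs give each vertex its own vanishing conditions, and use Hall's condition to compare the degree of a Wronskian with its number of roots. Lemma \ref{lem:key} follows that pattern, with the cut-set condition in place of Hall's condition. The second idea is to round up a rank by passing to a cyclic division algebra. It is due to Ivanyos, Qiao and Subrahmanyam \cite{iqs}, and division algebras were used for black-box identity testing in \cite{acm}. Our contributions are the relay map, its analysis through cuts, and a rounding over finite fields that does not look at the network.

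Two further lines of work are related. Polynomial-size matrix hitting sets were recently found for noncommutative rational formulas over $\mathbb{Q}$ \cite{oai}, and for noncommutative branching programs in zero or large characteristic \cite{lu}. The ADT channel, by contrast, has characteristic two. Also, a code that gives every set of ports its min-cut rank represents a gammoid. Gammoids can be represented deterministically in quasi-polynomial time \cite{glmpsz}. Koana and Kumabe \cite{kk} construct, in polynomial time, \emph{almost} multilinear representations, whose normalized ranks approximate the true ones. Corollary \ref{cor:gammoid} gives exact ranks.

\section{Network Model}\label{sec:model}

We fix a finite field $\Fq$ of characteristic $p$. The original ADT model has $q=2$. Implied constants may depend on $q$.

As in \cite{keym}, a node of the network is called a \emph{supernode}. The supernodes are labeled by $\m{V}=\{1,\dots,N\}$. Supernode $V$ has a set $I(V)$ of $n$ input ports and a set $O(V)$ of $n$ output ports, and we put $m=2nN$. Smaller networks are included by leaving ports and supernodes unconnected. For $\Omega\subseteq\m{V}$, we write $I(\Omega)$ and $O(\Omega)$ for the corresponding unions, and $\Omega^c=\m{V}\setminus\Omega$.

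In one channel use, let $y$ and $x$ be the column vectors of symbols at the input and output ports, respectively. There are also $\mu$ source processes $w$, and any number of destination processes $z$. A \emph{network} is a matrix $H$ over $\Fq$, which relates these by
\begin{equation}\label{eq:channel}
\begin{pmatrix}y\\ z\end{pmatrix}=H\begin{pmatrix}x\\ w\end{pmatrix},
\qquad H=\begin{pmatrix}G&A\\ B&C\end{pmatrix}.
\end{equation}
We place no restriction on $H$. Several nonzero entries in a column describe a broadcast, and several in a row describe interference. The network is \emph{acyclic} if the supernodes can be ordered so that $G$ links outputs only to inputs of later supernodes. This order need not agree with the labels.

\begin{definition}[Min-cut]
For $\Omega\subseteq\m{V}$, let $H_\Omega$ be the submatrix of $H$ with the columns of $O(\Omega)$ and $w$, and the rows of $I(\Omega^c)$ and $z$. Then
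\[
\mincut(H)=\min_{\Omega\subseteq\m{V}}\rank H_\Omega .
\]
\end{definition}

The cut $\Omega=\emptyset$ shows that $\mincut(H)\le\mu$.

\subsection{Sources and Destinations}\label{sec:terminals}

The usual connections fit this model as follows. A supernode $V$ that generates $R_V$ source processes receives them on $R_V$ reserved input ports, one on each. The rows of $G$ at these ports are zero. Since $V$ cannot send more than $n$ processes, doubling $n$ provides enough ports. Let $\m{T}$ be a set of supernodes that generate nothing, and let $z$ be a copy of the symbols at $I(\m{T})$. Write $G[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and put $G_\Omega=G[I(\Omega^c),O(\Omega)]$. Then
\[
\rank H_\Omega=\rank G[I(\Omega^c\cup\m{T}),O(\Omega)]+\sum_{V\notin\Omega}R_V .
\]
Removing $\m{T}$ from $\Omega$ only deletes columns in the first term. Therefore,
\begin{equation}\label{eq:cuts}
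\mincut(H)=\min_{\Omega\cap\m{T}=\emptyset}\Big(\rank G_\Omega+\sum_{V\notin\Omega}R_V\Big).
\end{equation}
For a single source $S$ of rate $R$, this equals $\min\{R,\mincut(S,\m{T})\}$, where $\mincut(S,\m{T})$ is the min-cut of \cite{adt}\cite{keym}.

\section{Algebraic Formulation}\label{sec:algebraic}

In a linear code of \emph{dimension} $\ell$ over a field $\Bbbk\supseteq\Fq$, each port and each process carries a vector in $\Bbbk^\ell$. Supernode $V$ sends $x_V=K_Vy_V$, where $K_V$ is an $n\ell\times n\ell$ matrix. We identify the code with $K=\diag(K_1,\dots,K_N)$. The channel acts as $H\otimes I_\ell$, and we omit the factor $I_\ell$ in formulas involving $K$.

If $\Bbbk=\mathbb{F}_{q^b}$, a choice of basis turns $K$ into an $\Fq$-linear \emph{block code} of length $L=b\ell$ channel uses, and multiplies all ranks by $b$. For block codes we use the delay-free model of acyclic networks from \cite{km}\cite{keym}, which a layered network realizes by pipelining. If $\Bbbk=\mathbb{F}_{q^b}(D)$ and $K$ is polynomial in $D$, we obtain a \emph{convolutional code}. Here $D$ is a delay of one \emph{frame} of $b\ell$ channel uses. The code is \emph{strictly causal} if $K(0)=0$.

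For any code, define
\begin{equation}
\Phi(K)=\begin{pmatrix}I-GK&-A\\ BK&C\end{pmatrix}.
\end{equation}
The network equations read $\Phi(K)\binom{y}{w}=\binom{0}{z}$. If $I-GK$ is invertible, then $z=Mw$, where
\begin{equation}
M=C+BK(I-GK)^{-1}A
\end{equation}
is the \emph{system matrix}. Since $M$ is a Schur complement in $\Phi(K)$,
\begin{equation}\label{eq:schur}
\rank\Phi(K)=nN\ell+\rank M .
\end{equation}
A destination decodes by solving $z=Mw$. As in \cite{keym}, we assume that it knows its own $M$. For a block code, it can learn $M$ once from a transmission of unit vectors \cite{chou}.

We recall the standard cut-set bound.

\begin{lemma}\label{lem:upper}
Suppose that the network is acyclic or that the code is strictly causal. Then $I-GK$ is invertible, and $\rank M\le\ell\cdot\mincut(H)$.
\end{lemma}
\begin{IEEEproof}
In the first case $GK$ is nilpotent. In the second, $\det(I-GK)$ has constant term $1$. The same holds for the network restricted to any set of supernodes.

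Fix $\Omega$, and write $\binom{\eta_1}{\eta_2}=H_\Omega\binom{x_\Omega}{w}$. Let $G'$, $B'$ and $K'$ be the restrictions of $G$, $B$ and $K$ to the ports of $\Omega^c$. Then $y_{\Omega^c}=G'K'y_{\Omega^c}+\eta_1$, and so $z=B'K'(I-G'K')^{-1}\eta_1+\eta_2$. Thus, $z$ is a linear function of a vector that lies in a space of dimension $\ell\rank H_\Omega$.
\end{IEEEproof}

\section{Code Construction}\label{sec:code}

In this section, we construct a code that falls short of the cut-set bound by fewer than $m^2$ symbols, whatever its dimension.

\subsection{Description of the Coding Scheme}

Put $\Delta=m^2-1$, and fix an integer $\ell\ge m^2$. Let $Q=q^b$ be the least power of $q$ that exceeds $(m+1)\ell$. Let $F=\mathbb{F}_Q$, let $\Fb$ be its algebraic closure, and let $\gamma$ generate $F^*$. Number the ports $1,\dots,m$ in the order of the labels, and define
\[
Z_0=\{\gamma^k:0\le k<\Delta\},\qquad
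Z_e=\{\gamma^{e\ell+k}:0\le k<\ell\}\quad(1\le e\le m).
\]
Since $\gamma$ has order at least $(m+1)\ell$, all of these points are distinct.

We identify $F^\ell$ with the space $\m{P}_0=F[t]_{<\ell}$ of polynomials of degree less than $\ell$. Supernode $V$ also has a private space
\[
\m{P}_V=t^{a_V}F[t]_{<n\ell},\qquad a_V=\big(1+(V-1)n\big)\ell .
\]
The spaces $\m{P}_0,\m{P}_1,\dots,\m{P}_N$ use disjoint sets of monomials, all of degree less than $Q-1$.

\begin{definition}[Interpolation code $\Ko$]\label{def:code}
Supernode $V$ receives $y_e\in\m{P}_0$ at each $e\in I(V)$, and proceeds in two steps.
\begin{enumerate}
\item It finds the polynomial $f_V\in\m{P}_V$ that agrees with $y_e$ on $Z_e$ for every $e\in I(V)$.
\item At each $e\in O(V)$, it sends the polynomial $x_e\in\m{P}_0$ that agrees with $f_V$ on $Z_e$.
\end{enumerate}
\end{definition}

The first step prescribes $t^{-a_V}f_V$ at $n\ell$ distinct nonzero points. The second prescribes $x_e$ at $\ell$ distinct points. Hence, both steps are well defined and linear. The same rule describes the action of $\Ko$ on polynomials over $\Fb$.

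\subsection{Signals that Do Not Reach the Destination}

The following count is the argument of \cite{gk}. We include the proof of the form we need.

\begin{lemma}[Folded Wronskian]\label{lem:wronskian}
Let $g_1,\dots,g_d\in\Fb[t]$ be linearly independent, of degree less than $Q-1$, with $g_i\in t^{\alpha_i}\Fb[t]_{<\ell_i}$. Let $J\subseteq\{0,\dots,m\}$. Suppose that, for each $e\in J$, some nonzero polynomial in the span of the $g_i$ vanishes on $Z_e$. Then
\[
\sum_{e\in J}\big(|Z_e|-d+1\big)\le\sum_{i=1}^d(\ell_i-1).
\]
\end{lemma}
\begin{IEEEproof}
Let $\omega(t)=\det\big(g_i(\gamma^jt)\big)_{1\le i\le d,\ 0\le j<d}$. A change of basis of the span multiplies $\omega$ by a nonzero constant. Choose a basis of monic polynomials with distinct degrees $k_1,\dots,k_d$. For this basis, the coefficient of $t^{k_1+\dots+k_d}$ is the Vandermonde determinant of the distinct elements $\gamma^{k_i}$. Therefore, $\omega\ne0$.

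In the original basis, remove the factor $t^{\alpha_i}$ from row $i$. The remaining entries of this row have degree at most $\ell_i-1$. Thus, $\omega$ has at most $\sum_i(\ell_i-1)$ nonzero roots.

For $e\in J$, choose a basis containing a polynomial that vanishes on $Z_e$. Its row is zero at every $\zeta$ for which $\zeta,\gamma\zeta,\dots,\gamma^{d-1}\zeta$ all lie in $Z_e$. Hence, $\omega$ has at least $|Z_e|-d+1$ roots in $Z_e$. The sets $Z_e$ are disjoint and do not contain zero, and the inequality follows.
\end{IEEEproof}

The next lemma is the main step. It does not assume that the network is acyclic, and it allows channel coefficients in $\Fb$.

\begin{lemma}\label{lem:key}
Let $H$ be a network over $\Fb$ with $\mincut(H)=\mu$. Let $(y,w)$ be a nonzero vector in the kernel of $\Phi(\Ko)$ over $\Fb$, and let $f_V$ and $x=\Ko y$ be as in Definition \ref{def:code}. Let $U$ be the $\Fb$-span of all the polynomials $w_i$, $x_e$ and $f_V$. Then some $f_V$ is nonzero, and no nonzero element of $U$ vanishes on $Z_0$.
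\end{lemma}
\begin{IEEEproof}
Let $\Omega=\{V:f_V\ne0\}$ and $r=|\Omega|$. If $V\notin\Omega$, the polynomial at each port of $V$ has degree less than $\ell$ and vanishes at $\ell$ points. Thus, $y_V=0$ and $x_V=0$. Since also $z=0$, equation (\ref{eq:channel}) gives
\[
H_\Omega\begin{pmatrix}x_\Omega\\ w\end{pmatrix}=0 .
\]
The $nr+\mu$ polynomials in $(x_\Omega,w)$ therefore satisfy $\rank H_\Omega\ge\mu$ independent linear relations with constant coefficients. Their span $W$ has dimension
\begin{equation}\label{eq:s}
s\le nr .
\end{equation}
Every $y_e$ lies in $W$, because $y=Gx+Aw$. If $r=0$, then $W=0$ and $(y,w)=0$, contrary to our assumption. Hence, $r\ge1$.

A basis of $W$, together with the $f_V$ for $V\in\Omega$, is a basis of $U$. This is because $W$ and the different $f_V$ use disjoint sets of monomials. Its size is $d=s+r\le m$.

Consider any of the $2nr$ ports $e$ of the supernodes $V\in\Omega$. Take $f_V-y_e$ if $e$ is an input port, and $f_V-x_e$ if $e$ is an output port. This polynomial lies in $U$ and vanishes on $Z_e$. It is nonzero, since $f_V$ has degree at least $\ell$.

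Suppose that some nonzero element of $U$ also vanishes on $Z_0$. By Lemma \ref{lem:wronskian} and (\ref{eq:s}),
\[
2nr(\ell-d+1)+(\Delta-d+1)\le s(\ell-1)+r(n\ell-1)\le 2nr\ell-d .
\]
It follows that $m^2=\Delta+1\le2nr(d-1)\le m(m-1)$, which is impossible.
\end{IEEEproof}

\begin{lemma}\label{lem:rank}
For every network $H$, with $\rho=\mincut(H)$,
\[
\rank\Phi(\Ko)\ge(nN+\rho)\ell-\Delta .
\]
\end{lemma}
\begin{IEEEproof}
We work over $\Fb$, which does not change the rank. For a $\mu\times\rho$ matrix $P$, let $H^P$ be the network in which $A$ and $C$ are replaced by $AP$ and $CP$.

Each $H_\Omega$ has $\rho$ independent columns, of which at most $\rho$ belong to $w$. A matrix $P$ that selects the latter gives $\rank H^P_\Omega\ge\rho$. Thus, for each $\Omega$, some $\rho\times\rho$ minor of $H^P_\Omega$ is a nonzero polynomial in the entries of $P$. As $\Fb$ is infinite, one choice of $P$ makes all of these minors nonzero. For this choice, $H^P$ has $\rho$ source processes and min-cut $\rho$.

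The matrix $\Phi^P=\Phi(\Ko)\diag(I,P\otimes I_\ell)$ belongs to $H^P$, and has $(nN+\rho)\ell$ columns. Map a vector in its kernel to the values of $\sum_Vf_V$ on $Z_0$. This map is linear. For a nonzero vector, Lemma \ref{lem:key} shows that some $f_V$ is nonzero. Since the $f_V$ use disjoint monomials, $\sum_Vf_V$ is then a nonzero element of $U$, and it does not vanish on all of $Z_0$. The map is therefore injective, so $\dim\ker\Phi^P\le\Delta$. Finally, $\rank\Phi(\Ko)\ge\rank\Phi^P$.
\end{IEEEproof}

\subsection{Rate and Block Length}

\begin{theorem}[Short Universal Code]\label{thm:short}
Let $0<\epsilon<1$ and $\ell=\lceil m^2/\epsilon\rceil$. Let each source process carry a polynomial of $\m{P}_0$ that vanishes on $Z_0$. Then $\Ko$ has block length $O(m^2\epsilon^{-1}\log(m/\epsilon))$, and each process has rate greater than $1-\epsilon$. In every acyclic network with $\mincut(H)=\mu$, the destination recovers all $\mu$ processes without error.
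\end{theorem}
\begin{IEEEproof}
The block length is $b\ell$, with $b=O(\log(m/\epsilon))$. The rate of a process is $1-\Delta/\ell>1-\epsilon$. Suppose that two messages give the same output, and let $w\ne0$ be their difference. With $y=(I-G\Ko)^{-1}Aw$, the vector $(y,w)$ is in the kernel of $\Phi(\Ko)$. A nonzero component of $w$ lies in $U$ and vanishes on $Z_0$. This contradicts Lemma \ref{lem:key}.
\end{IEEEproof}

A supernode performs only multipoint evaluation and interpolation. With fast algorithms \cite[Chapter 10]{vzg}, these take $n\ell\log^{O(1)}(n\ell)$ operations in $F$ per block. We next show that the quadratic dependence of the block length on $m$ cannot be avoided.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $K$ be any $\Fq$-linear block code of length $L<n^2\lfloor N^2/4\rfloor$. For every $w\in\Fq^L$, there is an acyclic network with one source process and min-cut $1$ in which $Mw=0$. Thus, no two fixed messages can be distinguished in all such networks.
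\end{theorem}
\begin{IEEEproof}
Divide the supernodes into layers $\m{V}_1$ and $\m{V}_2$ of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Broadcast the source process to the first input port of each supernode in $\m{V}_1$. Let $z$ be the sum of the first outputs of the supernodes in $\m{V}_2$. The only other links go from $O(\m{V}_1)$ to $I(\m{V}_2)$, with coefficients $G_{ij}$ to be chosen.

For fixed $w$, the output $z\in\Fq^L$ is a linear function of these $n^2\lfloor N^2/4\rfloor>L$ coefficients. Hence, some nonzero choice gives $z=0$. A nonzero $G_{ij}$ completes a path from the source to the destination, and every $H_\Omega$ contains the coefficient of a link on this path. Therefore, the min-cut is $1$.
\end{IEEEproof}

\section{Universal Min-cut Max-flow Theorem}\label{sec:exact}

We now remove the loss $\Delta$. Throughout this section, $\ell$ is the least power of $p$ with $\ell\ge m^2$. In particular, $\Delta<\ell<pm^2$.

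\subsection{A Division Ring of Coding Operations}

Let $E=\mathbb{F}_{Q^\ell}$, and let $\sigma(u)=u^Q$. Fix a basis $\beta_0,\dots,\beta_{\ell-1}$ of $E$ over $F$. In this basis, we regard $\sigma$, and multiplication by any $c\in E$, as $\ell\times\ell$ matrices over $F$. The Moore matrix $\Gamma=(\sigma^a(\beta_j))_{0\le a,j<\ell}$ is invertible \cite[Chapter 2]{ln}. Since $\sigma^\ell=1$, it follows that every $\ell\times\ell$ matrix over $F$ has a unique expression $\sum_{k=1}^{\ell}c_k\sigma^k$ with $c_k\in E$.

\begin{definition}[Lifted code $\Kh(D)$]
Divide $\Ko$ into $\ell\times\ell$ blocks, one for each pair of an output port and an input port. The code $\Kh(D)$ is obtained by replacing each block $\sum_{k=1}^{\ell}c_k\sigma^k$ with $\sum_{k=1}^{\ell}c_k\sigma^kD^k$.
\end{definition}

Zero blocks remain zero, so $\Kh$ is again a code. Its entries are polynomials in $F[D]$ of degree at most $\ell$. Moreover, $\Kh(0)=0$ and $\Kh(1)=\Ko$. Every $\ell\times\ell$ block of $\Phi(\Kh)$ lies in
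\[
\mathbb{D}=\Big\{\sum_{k\ge k_0}c_k\sigma^kD^k:\ k_0\in\mathbb{Z},\ c_k\in E\Big\},
\]
which is a set of $\ell\times\ell$ matrices over the field $F((D))$ of Laurent series. This is a classical cyclic division algebra. We need two of its properties.

\begin{lemma}\label{lem:division}
Let $X$ be a matrix over $F[D]$ whose $\ell\times\ell$ blocks lie in $\mathbb{D}$.
\begin{enumerate}
\item The rank of $X$ over $F(D)$ is $r\ell$ for an integer $r$, and some $r$ block rows and $r$ block columns form a nonsingular submatrix.
\item If $X$ is square, then $\det X\in F[D^\ell]$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The identity $(c\sigma^iD^i)(c'\sigma^jD^j)=c\,\sigma^i(c')\,\sigma^{i+j}D^{i+j}$ shows that $\mathbb{D}$ is a ring, and that its nonzero monomials are invertible in it. Every nonzero element is such a monomial times $1-u$, where $u\in\mathbb{D}$ contains only positive powers of $D$. The inverse of $1-u$ is $\sum_{j\ge0}u^j\in\mathbb{D}$. Thus, $\mathbb{D}$ is a division ring.

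Let $r$ be the rank of $X$ as a matrix over $\mathbb{D}$. Gaussian elimination over $\mathbb{D}$ reduces $X$ to $r$ identity blocks on the diagonal and zeros elsewhere. Each step is invertible over $F((D))$. Hence, the rank of $X$ over $F((D))$, which equals its rank over $F(D)$, is $r\ell$. Choose $r$ rows that are left independent over $\mathbb{D}$, and then $r$ columns whose restrictions to these rows are right independent. The resulting submatrix is invertible over $\mathbb{D}$. This proves 1).

For 2), note that $\sigma^a(c\,\sigma^k(\beta_j))=\sigma^a(c)\,\sigma^{a+k}(\beta_j)$. Therefore, the nonzero entries of $\Gamma(c\sigma^k)\Gamma^{-1}$ are in positions $(a,a')$ with $a'-a\equiv k\pmod\ell$. Conjugate every block of $X$ by $\Gamma$, which preserves $\det X$. An entry in position $(a,a')$ of a block now contains only powers $D^k$ with $k\equiv a'-a\pmod\ell$. In each term of the Leibniz expansion, the row positions $a$ and the column positions $a'$ have the same sum. Hence, every exponent in $\det X$ is divisible by $\ell$.
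\end{IEEEproof}

\subsection{Network with Cycles}

\begin{theorem}[Universal Convolutional Code]\label{thm:conv}
The code $\Kh(D)$ is strictly causal. It has frames of $O(m^2\log m)$ channel uses, and a memory of $\ell=O(m^2)$ frames. For every network $H$, with or without cycles,
\[
\rank_{F(D)}M(D)=\ell\cdot\mincut(H).
\]
If $\mincut(H)=\mu$, the destination recovers all source processes at full rate, without error, with a delay of at most $nN\ell^2$ frames.
\end{theorem}
\begin{IEEEproof}
Let $\rho=\mincut(H)$. Substituting $D=1$ cannot increase the rank of a polynomial matrix. By Lemma \ref{lem:rank},
\[
\rank\Phi(\Kh)\ge\rank\Phi(\Ko)\ge(nN+\rho)\ell-\Delta>(nN+\rho-1)\ell .
\]
By Lemma \ref{lem:division}, the left side is a multiple of $\ell$, so it is at least $(nN+\rho)\ell$. Lemma \ref{lem:upper} and (\ref{eq:schur}) now give $\rank M(D)=\rho\ell$.

Only $nN\ell$ columns of $\Phi(\Kh)$ depend on $D$, and their entries have degree at most $\ell$. Hence,
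\begin{equation}\label{eq:degree}
\text{every minor of }\Phi(\Kh)\text{ has degree at most }nN\ell^2 .
\end{equation}
If $\rho=\mu$, then $\Phi(\Kh)$ has full column rank. Cramer's rule expresses $w$ as a polynomial matrix times $z$, divided by a nonzero minor. This minor is $D^\tau$ times a polynomial with nonzero constant term, where $\tau\le nN\ell^2$. Thus, $D^\tau w$ is a causal function of $z$.
\end{IEEEproof}

\subsection{The Block Code}

Let $h=nN\ell+1$, and let $\theta$ have degree $h$ over $F$. Then $\Kh(\theta)$ is a code of dimension $\ell$ over $\mathbb{F}_{Q^h}$. We regard it as an $\Fq$-linear block code of length $L=b\ell h$.

\begin{theorem}[Universal Min-cut Max-flow Theorem]\label{thm:main}
Given only $n$ and $N$, the codes $\Kh(D)$ and $\Kh(\theta)$ can be computed in deterministic time polynomial in $m=2nN$. The block code $\Kh(\theta)$ has length $L=O(m^5\log m)$. For every network $H$ over $\Fq$, its system matrix is defined and satisfies
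\[
\rank_{\Fq}M=L\cdot\mincut(H).
\]
\end{theorem}
\begin{IEEEproof}
Since $\ell$ is a power of $p$, the map $u\mapsto u^\ell$ is an automorphism of the finite field $F(\theta)$ that takes $F$ onto $F$. Hence, $\theta^\ell$ also has degree $h$ over $F$.

Let $X$ be any nonsingular square submatrix of $\Phi(\Kh)$ that consists of whole blocks. By Lemma \ref{lem:division} and (\ref{eq:degree}), we have $\det X=\delta(D^\ell)$, where $\delta$ is a nonzero polynomial over $F$ of degree at most $nN\ell<h$. Therefore, $\delta(\theta^\ell)\ne0$, and $X$ remains nonsingular at $D=\theta$.

Taking $X=I-G\Kh$ shows that $M$ is defined. Taking for $X$ the submatrix given by part 1) of Lemma \ref{lem:division} shows that $\Phi(\Kh(\theta))$ has the same rank as $\Phi(\Kh(D))$. By (\ref{eq:schur}) and Theorem \ref{thm:conv}, the rank of $M$ over $\mathbb{F}_{Q^h}$ is $\ell\cdot\mincut(H)$. Its rank over $\Fq$ is $bh$ times as large.

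The bound on $L$ follows from $b=O(\log m)$, $\ell=O(m^2)$ and $h=O(m^3)$. It remains to bound the construction time. An irreducible polynomial of degree $k$ over $\mathbb{F}_{p^a}$ can be found deterministically in time polynomial in $p$, $a$ and $k$ \cite{shoup}. This provides $F$, $E$ and $\theta$. Since $Q=O(m^3)$, we find $\gamma$ by exhaustive search. The matrix $\Ko$ is obtained by interpolation, the coefficients $c_k$ by inverting $\Gamma$, and $\Kh(\theta)$ by substitution.
\end{IEEEproof}

For a network with cycles, Theorem \ref{thm:main} is a statement about matrices only. The code to be run in such a network is that of Theorem \ref{thm:conv}.

\section{Extensions to Other Connections}\label{sec:general}

The code does not depend on $H$. Consequently, Theorem \ref{thm:main} can be applied separately to any number of destinations and topologies, with no increase in the block length. We use the conventions of Section \ref{sec:terminals}.

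\subsection{Multiple Multicast and Link Failures}

\begin{corollary}[Static Solution for All Networks]\label{cor:multicast}
Let the supernodes use $\Kh(\theta)$ in an acyclic network, or $\Kh(D)$ in any network. A supernode $T$ with $R_T=0$ recovers all source processes if and only if
\begin{equation}\label{eq:region}
\sum_{V\in\Omega}R_V\le\rank G_\Omega\qquad\text{for all }\Omega\not\ni T .
\end{equation}
In particular, a single source $S$ of rate $R$ is decoded by every $T$ with $\mincut(S,T)\ge R$. If links fail and the remaining network stays fixed during the transmission, the same code serves every $T$ for which (\ref{eq:region}) still holds.
\end{corollary}
\begin{IEEEproof}
Decoding is possible exactly when the system matrix of $T$ is injective. By Theorems \ref{thm:conv} and \ref{thm:main}, this means that $\mincut(H)=\sum_VR_V$. By (\ref{eq:cuts}), this is equivalent to (\ref{eq:region}). A failure pattern only replaces $G$ by another matrix.
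\end{IEEEproof}

A static solution for a given family of failure patterns was shown to exist in \cite{km} and \cite[Theorem VIII.1]{keym}. Corollary \ref{cor:multicast} constructs one for all patterns in polynomial time.

\subsection{Disjoint and Two-level Multicast}

The capacity regions of these connections were found in \cite[Section VII]{keym}. They are attained by our fixed code if the source, and only the source, adapts its encoding to the network.

\begin{corollary}[Two-level Multicast]
Let a source $S$ in an acyclic network generate $R$ processes. Let $T_1,\dots,T_k$ demand disjoint subsets of these, of sizes $r_1,\dots,r_k$. Assume that $\mincut(S,\{T_i:i\in J\})\ge\sum_{i\in J}r_i$ for every nonempty $J$. Then $\Kh(\theta)$, preceded by a suitable invertible linear map at $S$, meets all of these demands. At the same time, every $T$ with $\mincut(S,T)\ge R$ decodes all $R$ processes.
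\end{corollary}
\begin{IEEEproof}
Let $M_i$ be the system matrix of $T_i$. By Theorem \ref{thm:main} and (\ref{eq:cuts}), the rows of the $M_i$ with $i\in J$ span a space of dimension at least $L\sum_{i\in J}r_i$. Rado's theorem \cite{rado} states that a finite family of finite sets of vectors has linearly independent representatives if, for each $j$, any $j$ of the sets together span dimension at least $j$. Apply it to $Lr_i$ copies of the set of rows of each $M_i$. We obtain $Lr_i$ rows of each $M_i$, all of them independent.

Complete these rows to an invertible $LR\times LR$ matrix $Y$, placing the rows from $M_i$ at the positions of the symbols demanded by $T_i$. The source sends $Y^{-1}w$. Each $T_i$ then reads its symbols directly, and every injective system matrix remains injective.
\end{IEEEproof}

\subsection{Arbitrary Sets of Ports}

The algorithm of \cite{keym} maintains the independence of the coding vectors on each \emph{regular set}. Such a set consists of $R$ ports of one layer, and its virtual sink has min-cut $R$. Listing these sets accounts for the exponential running time. In Theorem \ref{thm:main}, we may let $z$ read any set of ports, of any size and in any layers. Thus, every set of ports has the rank that its min-cut allows. We record a special case.

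\begin{corollary}[Representation of Gammoids]\label{cor:gammoid}
Let a directed graph and a set $\m{S}$ of its vertices be given. For a vertex set $X$, let $r(X)$ be the largest number of vertex-disjoint paths from $\m{S}$ to $X$. In deterministic polynomial time, one can compute an integer $L\ge1$ and an $L\times L|\m{S}|$ matrix $M_v$ over $\Fq$ for each vertex $v$, with the following property. For every $X$, the rows of the $M_v$ with $v\in X$ span a space of dimension exactly $L\,r(X)$.
\end{corollary}
\begin{IEEEproof}
Make each vertex a supernode that uses only its first output port. Each arc $(u,v)$ links this port of $u$ to a separate input port of $v$. Each vertex of $\m{S}$ receives its own source process at one further input port. Let $M_v$ be the system matrix from $w$ to the first output of $v$ under $\Kh(\theta)$. By Theorem \ref{thm:main}, it suffices to show that the min-cut is $r(X)$ when $z$ reads the first outputs of $X$.

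Every row of $H_\Omega$ has at most one nonzero entry, so its rank is its number of nonzero columns. This is the size of
\[
Y_\Omega=(\m{S}\setminus\Omega)\cup\{u\in\Omega:\ u\in X\text{ or }u\text{ has an arc to }\Omega^c\}.
\]
The set $Y_\Omega$ meets every path from $\m{S}$ to $X$. Conversely, suppose that $Y$ meets all such paths. Let $\Omega$ consist of the vertices reached from $\m{S}$ by a path that meets $Y$ at most in its last vertex. Then $\m{S}\subseteq\Omega$. A vertex of $\Omega\setminus Y$ is not in $X$ and has no arc to $\Omega^c$, so $Y_\Omega\subseteq Y$. The min-cut is therefore the least size of such a set $Y$, which is $r(X)$ by Menger's theorem.
\end{IEEEproof}

\section{Network of Unknown Size}\label{sec:unknown}

So far, the supernodes have shared a bound $N$ on their labels. Following the goal set in \cite{hjvx}, we now remove this bound, so that any number of supernodes may join without changing the operations of the others. We keep $n$ fixed, and work in the delay-free acyclic model with a common time origin.

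\begin{theorem}[Code for Unbounded Networks]\label{thm:unknown}
For each label $V\ge1$, one can compute a block length $\Lambda_V$ and an $\Fq$-linear relay map on blocks of this length, deterministically and in time polynomial in $n$ and $V$. The length $\Lambda_V$ is at most $(2nV)^{O(1)}$ and divides $\Lambda_{V+1}$. Let $H$ be any finite acyclic network with distinct labels, and let $\Lambda$ be the largest of their block lengths. If each supernode applies its map to consecutive blocks, then the system matrix for $\Lambda$ channel uses has rank $\Lambda\cdot\mincut(H)$.
\end{theorem}
\begin{IEEEproof}
Write $L(n,N)\le(2nN)^c$ for the block length in Theorem \ref{thm:main}, where $c$ is a constant. Put
\[
L_0=1,\qquad L_j=L_{j-1}\cdot L(nL_{j-1},L_{j-1})\quad(j\ge1).
\]
Divide the positive integers into consecutive groups, where group $j\ge1$ has $L_{j-1}$ labels. A supernode $V$ of group $j$ treats $L_{j-1}$ consecutive uses of a port as one use of $L_{j-1}$ ports. It applies the code of Theorem \ref{thm:main} with parameters $(nL_{j-1},L_{j-1})$, using its position in the group as its label. Thus, $\Lambda_V=L_j$.

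We have $2nL_j\le(2nL_{j-1})^{2c+1}$. For $j\ge2$, the label $V$ exceeds the size $L_{j-2}$ of the previous group. Hence, $L_j\le(2nV)^{(2c+1)^2}$, and this also holds for $j=1$. The bound on the running time follows from Theorem \ref{thm:main}.

We prove by induction on $j$ that, if all labels belong to groups $1,\dots,j$, then the system matrix for $L_j$ channel uses has rank $L_j\mincut(H)$. For $j=0$ there are no supernodes, and $M=C=H$. For $j\ge1$, let $\m{V}'$ be the set of supernodes in group $j$, and let $\m{V}''$ contain the others.

Over $L_{j-1}$ channel uses, the channel and the supernodes of $\m{V}''$ together form a fixed $\Fq$-linear map $H'$ from $(x_{\m{V}'},w)$ to $(y_{\m{V}'},z)$. This is a network on $\m{V}'$, with $nL_{j-1}$ ports of each kind per supernode. It is acyclic, because each of its links comes from a directed path in $H$. By Theorem \ref{thm:main},
\begin{equation}\label{eq:outer}
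\rank M=\frac{L_j}{L_{j-1}}\min_{\Omega'\subseteq\m{V}'}\rank H'_{\Omega'} .
\end{equation}
Fix $\Omega'$. Consider the acyclic network on $\m{V}''$ with source processes $(x_{\Omega'},w)$ and destination processes $(y_{\m{V}'\setminus\Omega'},z)$, whose coefficients are taken from $H$. Its system matrix for $L_{j-1}$ channel uses is $H'_{\Omega'}$. Its cut matrix for $\Omega''\subseteq\m{V}''$ is $H_{\Omega'\cup\Omega''}$. The induction hypothesis gives
\[
\rank H'_{\Omega'}=L_{j-1}\min_{\Omega''\subseteq\m{V}''}\rank H_{\Omega'\cup\Omega''} .
\]
Substituting into (\ref{eq:outer}) completes the proof.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusions}

We showed that the maximum in the algebraic min-cut formula of \cite{keym} is attained, after normalization by the block length, by one explicit vector code for all networks. The code is computed from the labels in deterministic polynomial time. It achieves the multicast and multiple multicast capacity with zero error, under every static pattern of link failures, and it has a convolutional form for networks with cycles.

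Independence from the network has a cost in block length, which is necessarily $\Omega(m^2)$ for linear block codes. For any fixed fraction of the capacity below one, our interpolation code meets this bound up to a logarithmic factor. At the exact capacity, a gap remains between $m^2$ and $m^5\log m$. Our proof also relies on coding operations that do not commute. We leave open whether an explicit scalar code, with symbols of polynomially many bits, can serve all networks.

\end{document}
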